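\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\bd}{\dim_\textup{B}}
\newcommand{\ubd}{\overline{\dim}_\textup{B}}
\newcommand{\lbd}{\underline{\dim}_\textup{B}}
\newcommand{\qad}{\dim_\textup{qA}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}

\title{A short proof of the box dimension bounds \\ for self-affine sponges in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fraser and Jurga bounded the box dimensions of self-affine sets in $\R^3$ with generalised permutation matrices as linear parts by the roots of two pressure functions. We give a short, self-contained proof of their theorem. We express the pressure as a supremum over families of words which share a single diagonal matrix. This shows that the pressure exists, and it reduces the lower bound to two inequalities between covering numbers. The argument treats their three classes of sponges together, and it needs only the ordinary open set condition in place of the cuboidal one.
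\\ \\
\emph{Mathematics Subject Classification} 2020: primary: 28A80, secondary: 37C45.
\\ \\
\emph{Key words and phrases}: self-affine sponge, box dimension, pressure, open set condition.
\end{abstract}

\section{Introduction} \label{intro}

Self-affine sets in $\R^3$ whose defining maps permute the coordinate directions, known as \emph{sponges}, are of interest for two reasons:

\begin{enumerate}
\item They need not obey Falconer's generic dimension formula \cite{falconer}. As for the planar carpets of \cite{bedford, mcmullen, gl, baranski, fengwang, fraser}, their box dimensions depend on the dimensions of their coordinate projections.
\item They are a source of counterexamples. Das and Simmons \cite{das} found a sponge with no invariant measure of full Hausdorff dimension, and Banaji \cite{banaji} recently found an overlapping sponge whose box dimension does not exist.
\end{enumerate}

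The purpose of this paper is to simplify the proof of the main theorem of Fraser and Jurga \cite[Theorem 5.2]{fj}, which bounds the box dimensions of a sponge in terms of modified singular value functions. (All references to \cite{fj} are to the arXiv version.) Most of their proof is spent on two difficulties:

\begin{enumerate}
\item The modified singular value functions are neither sub- nor super-multiplicative. Fraser and Jurga construct multiplicative subsystems which carry a fixed proportion of each partition sum. They deduce by approximation that the pressure exists, and then transfer their estimates from words of a fixed length to stopping sets \cite[Lemma 4.1, Proposition 4.2, Lemma 8.1]{fj}.
\item A cylinder resembles a distorted planar projection of the sponge, and this projection may have overlaps. They bound its covering number from below by a two-stage packing, in three cases \cite[Lemma 8.2]{fj}.
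\end{enumerate}

We deal with these as follows:

\begin{enumerate}
\item Call a set of words of equal length a \emph{block} if all the words have the same diagonal linear part. Only polynomially many matrices occur at each level, and so the pressure is a supremum over blocks (Proposition \ref{pressure}). To prove the lower bound it is then enough to show that, when the exponent is the lower box dimension, each block has weight at most $1$. The cylinders generated by a block are translates of one another, so no stopping set estimate is needed.
\item We count covers of the sponge by cuboids of all shapes. These counts are invariant, up to constants, under the permutations of the axes induced by the system. One product inequality for them, which mentions no dimensions, serves for all three cases (Lemma \ref{product}).
\end{enumerate}

The resulting lower bound is somewhat more general than that of \cite{fj}, see Theorem \ref{lower}.

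Several ingredients are borrowed. Our upper bound is the argument of \cite[Section 7]{fj} with a case distinction removed. Making a matrix diagonal by appending a short word comes from \cite[Lemma 4.1]{fj}, where the use of subsystems is credited to Morris. The geometric idea in Lemma \ref{product}, which is to find a cylinder in each square of a packing and turn it if necessary, comes from \cite[Lemma 8.2]{fj}. Subsystems with a single linear part are a familiar tool, see Peres and Shmerkin \cite{ps} and Ferguson, Jordan and Shmerkin \cite{fjs}. Kolossv\'ary \cite{kolossvary} groups words by digit frequencies to find the box dimension of diagonal sponges in $\R^d$, under a separation condition on the projections which is not available here. We use no result from these papers.

Sections \ref{prel} and \ref{sponges} contain the definitions, and Section \ref{dimformula} proves the formula for the pressure. The theorem is stated in Section \ref{results}. After a scaling lemma in Section \ref{notation}, the upper and lower bounds are proved in Sections \ref{ub} and \ref{lb}.

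\section{Preliminaries} \label{prel}

We write $X \lesssim Y$ if $X \leq CY$ for a constant $C$ which depends only on the iterated function system and on any parameters shown as subscripts. We write $X \approx Y$ if $X \lesssim Y \lesssim X$.

For a non-empty bounded set $E \subset \R^d$, let $N_\delta(E)$ be the least number of closed axis-parallel cubes of side $\delta$ which cover $E$. The box dimensions $\lbd E$ and $\ubd E$ are the lower and upper limits of $\log N_\delta(E)/\log(1/\delta)$ as $\delta \to 0$. Since $N_\delta(E)$ is monotone in $\delta$, they can be computed along geometric sequences. In particular,
\begin{equation} \label{geometric}
\liminf_{k \to \infty} N_{x^k}(E)^{1/k} = x^{-\lbd E} \qquad (0<x \leq 1),
\end{equation}
the case $x=1$ being trivial.

For $\eps \in (0,1)$, let $h_E(\eps)$ be the infimum of those $\alpha$ for which there is a constant $C$ such that $N_x(E \cap B(y,\rho)) \leq C(\rho/x)^\alpha$ whenever $y \in E$ and $0<x \leq \rho^{1+\eps}<1$. As $\eps$ decreases to $0$, $h_E(\eps)$ increases to the \emph{quasi-Assouad dimension} $\qad E$ of L\"u and Xi \cite{luxi}. Thus if $E \subset [0,1]$, then $\qad E \leq 1$, and every interval $J$ of length $\rho \leq 1$ satisfies
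\begin{equation} \label{qa}
N_x(E \cap J) \lesssim_{E,\eps} (\rho/x)^{\qad E+\eps} \qquad (0<x \leq \rho^{1+\eps}).
\end{equation}
(For $\rho=1$, cut $J$ in half and cover at scale $x/4$.)

\section{Self-affine sponges} \label{sponges}

Let $\{S_i\}_{i \in \I}$, with $2 \leq \#\I<\infty$, be an iterated function system (IFS) of affine contractions of $\R^3$. Suppose that the linear part $A_i$ of each $S_i$ is a \emph{generalised permutation matrix}, that is, it has exactly one non-zero entry in each row and each column. The attractor $F=\bigcup_{i \in \I} S_i(F)$ is called a \emph{sponge}. After rescaling and translating we may assume that each $S_i$ maps $[0,1]^3$ into itself.

Let $\I^*$ be the set of finite words over $\I$, including the empty word. For $\ii=i_1 \cdots i_n$ put $|\ii|=n$, $S_\ii=S_{i_1} \circ \cdots \circ S_{i_n}$ and $A_\ii=A_{i_1} \cdots A_{i_n}$. Let
\[
w(\ii)=\big(w_1(\ii),w_2(\ii),w_3(\ii)\big)
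\]
be the side lengths of the cuboid $S_\ii([0,1]^3)$ in the three coordinate directions. An \emph{ordering} of a vector $w \in (0,\infty)^3$ is a permutation $\sigma$ with $w_{\sigma(1)} \geq w_{\sigma(2)} \geq w_{\sigma(3)}$, and an ordering of $\ii$ is an ordering of $w(\ii)$. The side lengths in decreasing order are the singular values $\alpha_1(\ii) \geq \alpha_2(\ii) \geq \alpha_3(\ii)$ of $A_\ii$. Put $\alpha_{\min}=\min_{i \in \I} \alpha_3(i)$ and $\alpha_{\max}=\max_{i \in \I} \alpha_1(i)$. Then
\begin{equation} \label{sides}
\alpha_{\min}^{|\jj|} \, w_l(\ii) \leq w_l(\ii\jj) \leq \alpha_{\max}^{|\jj|} \, w_l(\ii) \qquad (\ii,\jj \in \I^*, \ l=1,2,3).
\end{equation}

Let $g_\ii$ be the permutation for which $A_\ii$ maps the $l$th axis onto the $g_\ii(l)$th axis, so that $g_{\ii\jj}=g_\ii g_\jj$. Let $G$ be the group generated by $\{g_i\}_{i \in \I}$. As $G$ is finite, each $g \in G$ is the permutation of some non-empty word. We fix one such word and call it $\jj_g$.

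The lower bound in \cite{fj} concerns the following three classes.

\begin{eg}[$S_3$-sponges] \label{eg1}
The group $G$ contains all six permutations.
\end{eg}

\begin{eg}[Ordered sponges] \label{eg2}
Every $A_i$ is diagonal, and the letters $i \in \I$ have a common ordering.
\end{eg}

\begin{eg}[$S_2$-partially ordered sponges] \label{eg3}
Every $g_i$ is the identity or the transposition $(1\,2)$, both occur, and $w_3(i) \leq \min\{w_1(i),w_2(i)\}$ for all $i \in \I$.
\end{eg}

We only use one property which they have in common.

\begin{defn}
A sponge is \emph{aligned} if every word has an ordering $\sigma$ which satisfies at least one of the following:
\begin{enumerate}
\item[\textup{(A1)}] $w_{\sigma(1)}(\jj) \geq w_{\sigma(2)}(\jj)$ for all $\jj \in \I^*$;
\item[\textup{(A2)}] the transposition of $\sigma(1)$ and $\sigma(2)$ belongs to $G$.
\end{enumerate}
\end{defn}

In Example \ref{eg1} every permutation satisfies (A2). In Example \ref{eg2} the common ordering is an ordering of every word, and so it satisfies (A1). In Example \ref{eg3} every word has an ordering with $\sigma(3)=3$, and this satisfies (A2). Hence all three classes are aligned.

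Write $\pi_l$ for the projection onto the $l$th coordinate, and $\pi_{lm}$ for the projection onto the $l$th and $m$th coordinates.

\begin{defn}[Dimensions of the projections]
For a permutation $\sigma$, put
\begin{align*}
\underline{p_1}(\sigma) &= \lbd \pi_{\sigma(1)}F, & \overline{p_1}(\sigma) &= \qad \pi_{\sigma(1)}F, \\
\underline{p_2}(\sigma) &= \lbd \pi_{\sigma(1)\sigma(2)}F, & \overline{p_2}(\sigma) &= \ubd \pi_{\sigma(1)\sigma(2)}F.
\end{align*}
\end{defn}

When $\sigma$ is an ordering of $\ii$, these are the numbers $\underline{p_1}(\ii)$, $\overline{p_1}(\ii)$, $\underline{p_2}(\ii)$, $\overline{p_2}(\ii)$ of \cite{fj}. (There $\underline{p_1}$ is written as a box dimension, which is known to exist. We do not need this fact.)

\section{Modified singular value functions and pressure} \label{dimformula}

In this section $(p_1,p_2)$ is either $(\underline{p_1},\underline{p_2})$ or $(\overline{p_1},\overline{p_2})$. Later, the objects defined here carry a lower or upper bar accordingly.

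For $s \geq 0$ and $w \in (0,\infty)^3$ with ordering $\sigma$, define
\[
\psi^s(w)=\left(\frac{w_{\sigma(1)}}{w_{\sigma(2)}}\right)^{p_1(\sigma)} \left(\frac{w_{\sigma(2)}}{w_{\sigma(3)}}\right)^{p_2(\sigma)} w_{\sigma(3)}^s .
\]
The choice of ordering does not matter: if $\sigma(1)$ is not determined by $w$ then the first ratio is $1$, and if $\sigma(3)$ is not determined then the second ratio is $1$. The \emph{modified singular value function} of \cite{fj} and its partition sums are
\[
\psi^s(\ii)=\psi^s(w(\ii))=\alpha_1(\ii)^{p_1(\sigma)} \alpha_2(\ii)^{p_2(\sigma)-p_1(\sigma)} \alpha_3(\ii)^{s-p_2(\sigma)}, \qquad \Psi_n^s=\sum_{\ii \in \I^n} \psi^s(\ii).
\]
As a function of $(\log w_1,\log w_2,\log w_3)$, $\log \psi^s$ is linear on each of six closed convex cones which cover $\R^3$. It is therefore Lipschitz and positively homogeneous. Using \eqref{sides}, we get
\begin{equation} \label{distortion}
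\psi^s(\ii\jj) \approx_{s,|\jj|} \psi^s(\ii) \qquad \text{and} \qquad \psi^s(w_1^k,w_2^k,w_3^k)=\psi^s(w)^k \quad (k \geq 1).
\end{equation}

\begin{defn}
A \emph{block of length $n \geq 1$} is a non-empty set $\Gamma \subset \I^n$ such that $A_\ii$ is the same diagonal matrix for all $\ii \in \Gamma$. Its \emph{weight} is $W^s(\Gamma)=\sum_{\ii \in \Gamma} \psi^s(\ii)$.
\end{defn}

\begin{prop}[Formula for the pressure] \label{pressure}
For every sponge and every $s \geq 0$, the \emph{pressure} $P(s)=\lim_{n \to \infty} (\Psi_n^s)^{1/n}$ exists, and
\[
P(s)=\sup\big\{ W^s(\Gamma)^{1/n} : n \geq 1, \ \Gamma \textup{ is a block of length } n \big\}.
\]
\end{prop}

\begin{proof}
Call the supremum $\theta$. It is positive since $\{\jj_{\mathrm{id}}\}$ is a block, and finite since $\psi^s(\ii) \leq \alpha_{\min}^{-2|\ii|}$.

Let $\Gamma$ be a block of length $n$ with matrix $D$, and let $m=kn+l$ with $k \geq 1$ and $0 \leq l<n$. The words in $\Gamma^k$ all have matrix $D^k$. Extending each of them by $l$ letters and using \eqref{distortion} gives $\Psi_m^s \gtrsim_{s,n} W^s(\Gamma)^k$. Hence $\liminf_{m} (\Psi_m^s)^{1/m} \geq \theta$.

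For the other direction, sort the words $\ii \in \I^n$ into classes according to $A_\ii$. Each non-zero entry of $A_\ii$ is a product of $n$ factors, chosen from the at most $3\#\I$ non-zero entries of the $A_i$. So there are at most $6(n+1)^{9\#\I}$ classes. If $\Lambda$ is a class with permutation $g$, and $\jj=\jj_{g^{-1}}$, then $\{\ii\jj : \ii \in \Lambda\}$ is a block. By \eqref{distortion},
\[
\sum_{\ii \in \Lambda} \psi^s(\ii) \lesssim_s \sum_{\ii \in \Lambda} \psi^s(\ii\jj) \leq \theta^{n+|\jj|} \lesssim_s \theta^n .
\]
Therefore $\Psi_n^s \lesssim_s (n+1)^{9\#\I} \theta^n$, and $\limsup_n (\Psi_n^s)^{1/n} \leq \theta$.
\end{proof}

We have $P(0) \geq \#\I>1$ because $\psi^0 \geq 1$. Also $\alpha_{\min}^t P(s) \leq P(s+t) \leq \alpha_{\max}^t P(s)$ for $s,t \geq 0$. So $P$ is continuous, decreases strictly to $0$, and takes the value $1$ at a unique point $s_0>0$. This defines $\underline{s_0}$ and $\overline{s_0}$.

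\section{Main results} \label{results}

The IFS satisfies the \emph{open set condition} (OSC) if there is a non-empty open set $U$ whose images $S_i(U)$, $i \in \I$, are pairwise disjoint and contained in $U$. It satisfies the \emph{cuboidal open set condition} (COSC) if $U$ can be taken to be a product of three bounded open intervals.

\begin{thm}[Fraser and Jurga] \label{main}
Every sponge $F$ satisfies $\ubd F \leq \overline{s_0}$. If the COSC holds and $F$ is an $S_3$-sponge, an ordered sponge or an $S_2$-partially ordered sponge, then
\[
\underline{s_0} \leq \lbd F \leq \ubd F \leq \overline{s_0}.
\]
If in addition $\underline{p_1}=\overline{p_1}$ and $\underline{p_2}=\overline{p_2}$, then $\bd F$ exists and equals $\underline{s_0}=\overline{s_0}$.
\end{thm}

The equalities assumed in the last sentence are needed only for one ordering of each word. They give $\underline{\psi}^s=\overline{\psi}^s$, so that sentence follows from the two bounds. We prove the lower bound in the following stronger form.

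\begin{thm} \label{lower}
If $F$ is an aligned sponge and the OSC holds, then $\lbd F \geq \underline{s_0}$.
\end{thm}

\begin{rem}
\textup{Both hypotheses are strictly weaker than those of Theorem \ref{main}. A diagonal system with $w_1(i) \geq \max\{w_2(i),w_3(i)\}$ for all $i$ is aligned, by (A1), but need not be ordered. The four maps $x \mapsto (x+v)/2$, where $v$ is $0$ or a permutation of $(1,\frac12,\frac12)$, satisfy the OSC with an open tetrahedron. They fail the COSC, since the cuboid would have to contain $(0,1)^3$, whose images overlap. Some assumption such as alignment is necessary, by the example in \cite[Theorem 5.5]{fj}.}
\end{rem}

\section{Some notation} \label{notation}

For $r=(r_1,r_2,r_3) \in (0,\infty)^3$, an \emph{$r$-cuboid} is a translate of $[0,r_1] \times [0,r_2] \times [0,r_3]$. Let $N_r(E)$ be the least number of $r$-cuboids which cover $E$, and put $N(r)=N_r(F)$. Multiplying the $r_l$ by bounded factors changes $N_r(E)$ by a bounded factor. Since $F \subset [0,1]^3$,
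\[
N(x,1,1)=N_x(\pi_1F), \qquad N(x,x,1)=N_x(\pi_{12}F), \qquad N(r) \geq N(r_1,1,1),
\]
and likewise for the other coordinates. We divide vectors coordinatewise, and write $r \circ g=(r_{g(1)},r_{g(2)},r_{g(3)})$.

\begin{lma}[Symmetry and scaling] \label{scaling}
Uniformly in $r \in (0,\infty)^3$, $g \in G$ and $\ii \in \I^*$,
\[
N(r \circ g) \approx N(r) \qquad \text{and} \qquad N_r(S_\ii F) \approx N\big(r/w(\ii)\big).
\]
\end{lma}

\begin{proof}
Pulling covers back by $S_\ii$ gives
\begin{equation} \label{pullback}
N_r(S_\ii F)=N\big((r/w(\ii)) \circ g_\ii\big).
\end{equation}
Applied to the fixed word $\jj_g$, this shows that $N(r) \geq N_r(S_{\jj_g}F) \approx N(r \circ g)$. Replacing $r$ and $g$ by $r \circ g$ and $g^{-1}$ gives the reverse inequality. This proves the first claim, and the second then follows from \eqref{pullback}.
\end{proof}

We are free to renumber the axes in the proofs below. There are only six numberings, so this does not affect the uniformity of any constant. Once a numbering is chosen, $\overline{p_1}$ means $\overline{p_1}(\mathrm{id})$, and similarly for the other exponents.

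\section{Proof of upper bound in Theorem \ref{main}} \label{ub}

Here $F$ is an arbitrary sponge.

\subsection{Covering lemma}

\begin{lma} \label{cover}
For $\eps \in (0,1)$ and $\lambda,\rho \in (0,1]$,
\[
N(\lambda\rho,\rho,1) \lesssim_\eps (\lambda\rho)^{-3\eps} \, \lambda^{-\overline{p_1}} \rho^{-\overline{p_2}}.
\]
\end{lma}

\begin{proof}
Cover $\pi_{12}F$ by $\lesssim_\eps \rho^{-\overline{p_2}-\eps}$ squares $J \times J'$ of side $\rho$. The part of $\pi_{12}F$ in such a square lies in $(\pi_1F \cap J) \times J'$. Apply \eqref{qa} at the scale $x=(\lambda\rho)^{1+\eps}$, which is at most both $\lambda\rho$ and $\rho^{1+\eps}$. This gives
\[
N_{\lambda\rho}(\pi_1F \cap J) \leq N_x(\pi_1F \cap J) \lesssim_\eps (\rho/x)^{\overline{p_1}+\eps} \leq \lambda^{-\overline{p_1}-\eps} (\lambda\rho)^{-2\eps}.
\]
Now multiply by the number of squares.
\end{proof}

\subsection{Proof of upper bound}

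Let $s>\overline{s_0}$ and $\eps,\delta \in (0,1)$. Let $\I(\delta)$ consist of the words $\ii$ such that $\alpha_3(\ii) \leq \delta$ and no proper prefix of $\ii$ has this property. The sets $S_\ii F$ with $\ii \in \I(\delta)$ cover $F$, and $\alpha_3(\ii) \approx \delta$ for these words by \eqref{sides}.

Given $\ii \in \I(\delta)$, number the axes so that $w(\ii)=(a,b,c)$ with $a \geq b \geq c$. By Lemma \ref{scaling}, and Lemma \ref{cover} with $\lambda=b/a$ and $\rho=c/b$,
\[
N_\delta(S_\ii F) \approx N(c/a,c/b,1) \lesssim_\eps c^{-3\eps} (a/b)^{\overline{p_1}} (b/c)^{\overline{p_2}} = c^{-s-3\eps} \, \overline{\psi}^s(\ii).
\]
Summing over $\I(\delta)$ gives
\[
N_\delta(F) \lesssim_{s,\eps} \delta^{-s-3\eps} \sum_{n=1}^\infty \overline{\Psi}_n^s .
\]
The series converges because $\overline{P}(s)<1$. Hence $\ubd F \leq s+3\eps$, and we let $s \to \overline{s_0}$ and $\eps \to 0$. \qed

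\section{Proof of lower bound in Theorem \ref{main}} \label{lb}

We prove Theorem \ref{lower}, which contains the required bound.

\subsection{Covering lemma}

\begin{lma} \label{product}
Suppose that the identity permutation satisfies \textup{(A1)} or \textup{(A2)}. Then, for $\lambda,\rho \in (0,1]$,
\[
N(\lambda\rho,\rho,1) \gtrsim N(\lambda,1,1) \, N(\rho,\rho,1).
\]
\end{lma}

\begin{proof}
Take a maximal subset of $\pi_{12}F$ whose points are more than $3\rho$ apart in the supremum norm. It has $\gtrsim N(\rho,\rho,1)$ points. By \eqref{sides}, each point lies in $\pi_{12}S_\jj F$ for some word $\jj$ with
\[
\alpha_{\min} \rho \leq \max\{w_1(\jj),w_2(\jj)\} \leq \rho .
\]
Choose one such word for each point. The chosen words are distinct, and a cuboid whose first two sides are at most $\rho$ meets at most one of the sets $S_\jj F$. Let $\J_1$ be the set of chosen words with $w_1(\jj) \geq w_2(\jj)$, and let $\J_2$ contain the rest.

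For $\jj \in \J_1$ we have $w_1(\jj) \approx \rho$, so $N_{(\lambda\rho,\rho,1)}(S_\jj F) \gtrsim N(\lambda,1,1)$ by Lemma \ref{scaling}. Summing over $\J_1$, and arguing in the same way for $\J_2$, we obtain
\[
N(\lambda\rho,\rho,1) \gtrsim \#\J_1 \cdot N(\lambda,1,1), \qquad N(\rho,\lambda\rho,1) \gtrsim \#\J_2 \cdot N(1,\lambda,1).
\]
Under (A1), $\J_2$ is empty. Under (A2), Lemma \ref{scaling} lets us exchange the first two coordinates on both sides of the second inequality. In either case $N(\lambda\rho,\rho,1) \gtrsim (\#\J_1+\#\J_2) \, N(\lambda,1,1)$, as required.
\end{proof}

\subsection{Proof of lower bound}

Put $s=\lbd F$. We show that every block $\Gamma$ has weight $\underline{W}^s(\Gamma) \leq 1$. Proposition \ref{pressure} then gives $\underline{P}(s) \leq 1$, that is, $s \geq \underline{s_0}$.

Let $D$ be the matrix of $\Gamma$. Since $F$ is aligned, we can number the axes so that the diagonal entries of $D$ have moduli $a \geq b \geq c$, in this order, and Lemma \ref{product} applies.

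For $\ii \in \Gamma^k$ write $S_\ii(x)=D^k(x+u_\ii)$. Let $U$ be the open set from the OSC. The sets $S_\ii(U)$, $\ii \in \Gamma^k$, are pairwise disjoint, and hence so are the translates $U+u_\ii$. As $U$ contains a ball, the points $u_\ii$ are separated by a positive distance which depends only on $U$. If a cube $Q$ of side $c^k$ meets $S_\ii F$, then $u_\ii$ lies in the difference set $D^{-k}Q-F$, which is contained in a cube of side $2$. So $Q$ meets $\lesssim 1$ of the sets $S_\ii F$, $\ii \in \Gamma^k$. Each of these is a translate of $D^kF$, and therefore
\begin{align*}
N_{c^k}(F) &\gtrsim (\#\Gamma)^k \, N_{c^k}(D^kF) = (\#\Gamma)^k \, N\big((c/a)^k,(c/b)^k,1\big) \\
&\gtrsim (\#\Gamma)^k \, N_{(b/a)^k}(\pi_1F) \, N_{(c/b)^k}(\pi_{12}F),
\end{align*}
where the last step is Lemma \ref{product} with $\lambda=(b/a)^k$ and $\rho=(c/b)^k$. The implied constants do not depend on $k$. Taking $k$th roots and lower limits, \eqref{geometric} yields
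\[
c^{-s} \geq \#\Gamma \cdot (a/b)^{\underline{p_1}} (b/c)^{\underline{p_2}}.
\]
This says that $\underline{W}^s(\Gamma) \leq 1$, which completes the proof of Theorems \ref{lower} and \ref{main}. \qed

\end{document}
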